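# Koszul modules over short local algebras: a proof by two inequalities.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $A$ be a finite-dimensional local algebra whose radical has cube zero. Ringel and Zhang proved that a single non-zero Koszul module of Loewy length at most 2 forces $A$ to be left Koszul, and they determined the possible growth rates of its Betti numbers. We deduce this from two coefficientwise inequalities for Poincaré series. The first is a count of lengths, and the second is the horseshoe lemma. The same tools give their theorem on left Conca ideals, and extend their lower bound for the growth of the simple module to all Hilbert types.

Math Subject classification. Primary 16G10, Secondary 13D07, 16E05, 16S37.

## 1. Introduction.

Throughout, $A$ is a finite-dimensional local algebra, not necessarily commutative, with radical $J$ and simple module $S$. We assume that $A$ is *short*, that is, $J^3=0$. All modules are finitely generated left modules. We write $|M|$ for the length of $M$ and put $t(M)=|M/JM|$. The kernel of a projective cover of $M$ is denoted by $\Omega M$.

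**1.1. The $\Omega$-growth.** The *Betti numbers* of $M$ are $t_n(M)=t(\Omega^nM)$, and its *$\Omega$-growth* is
$$\gamma(M)=\limsup_n \sqrt[n]{t_n(M)}.$$
Put $\gamma_A=\gamma(S)$. If $J^2M=0$, the *dimension vector* of $M$ is $\mathbf{dim}\,M=(t(M),|JM|)$.

The *Hilbert type* of $A$ is the pair $(e,a)$, where $e=|J/J^2|$ and $a=|J^2|$. We fix the notation
$$\alpha=\tfrac12\bigl(e+\sqrt{e^2-4a}\,\bigr),\qquad \beta=\tfrac12\bigl(e-\sqrt{e^2-4a}\,\bigr).$$
These are complex numbers with $\alpha+\beta=e$ and $\alpha\beta=a$.

**1.2. Koszul modules.** Let $P_\bullet$ be a minimal projective resolution of $M$. As in Herzog–Iyengar [HI], we call $M$ *Koszul* if for every $n\ge0$ the induced complex
$$\epsilon_n:\quad 0\to P_n/JP_n\to JP_{n-1}/J^2P_{n-1}\to\cdots\to J^nP_0/J^{n+1}P_0\to J^nM/J^{n+1}M\to0$$
is exact. The algebra is *left Koszul* if $S$ is Koszul. Our aim is a simple proof of the main result of Ringel and Zhang and of its refinement, Theorems 2 and 3 of [RZ2].

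**Theorem 1.** *Let $M$ be a non-zero Koszul module with $J^2M=0$. Then $A$ is left Koszul, $a\le\frac14e^2$, and $\gamma_A=\alpha$. Moreover, $\gamma(M)$ is equal to $\alpha$ or to $\beta$. If $\gamma(M)\neq\gamma_A$ and $M$ is not projective, then $a>0$.*

**Theorem 2.** *Let $M$ be a non-zero module with $J^2M=0$ and $\gamma(M)<\gamma_A$. Then $M$ is Koszul, and $\gamma(M)$ and $\gamma_A$ are integers which satisfy*
$$e=\gamma(M)+\gamma_A,\qquad a=\gamma(M)\,\gamma_A,\qquad e^2-4a=(\gamma_A-\gamma(M))^2.$$
*We have $\mathbf{dim}\,M=t(M)\,(1,\gamma_A)$ and $\mathbf{dim}\,\Omega^nM=\gamma(M)^n\,\mathbf{dim}\,M$ for all $n\geq 1$. If $M$ is not projective, then $0<\gamma(M)<\frac12e<\gamma_A<e$.*

The proviso "not projective" in the last sentence of each theorem is absent from [RZ2], but it is needed. For $M=A=k[y]/(y^2)$, we have $a=0$, $\gamma(M)=0$ and $\gamma_A=1$. The proviso holds automatically when $a>0$.

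**1.3. The method, and earlier work.** Consider
$$T_M=\sum_{n\ge0}t_n(M)x^n,\qquad H_M=t(M)-|JM|\,x,\qquad h=1-ex+ax^2.$$
For every module $M$ with $J^2M=0$, we show that coefficientwise
$$H_M\le h\,T_M\qquad\text{and}\qquad H_M\,T_S\le T_M,$$
and that equality holds on the left exactly when $M$ is Koszul. For a Koszul module, substituting the equality into the right-hand inequality shows in one line that $S$ is Koszul. The growth rates are then read off from the poles of $1/h$ and $H_M/h$.

The proof in [RZ2] rests on the Main Lemma of [RZ1] and on a study of aligned modules and $t$-exact sequences. It follows an exact sequence through all its syzygies by induction, and it finishes with a Perron–Frobenius argument for cones in the plane. We keep the length count behind the Main Lemma and the exact sequence (1) below, and we prove both in 2.2. The rest of this machinery is not needed.

There are two commutative precursors. For rings with socle $J^2$, Lescot [L, 3.3, 3.5, 3.6] obtained the recursive inequality for the Betti numbers, described the case of equality, and proved that equality passes from $M$ to $S$. (We quote these results from the account in [CV], section 1.) For standard graded commutative algebras and graded modules, Avramov, Iyengar and Şega [AIS2, 1.6, 1.7] proved that $A$ is Koszul and that $a\le\frac14e^2$. They use a theorem of Roos on the Yoneda algebra for the first assertion, and a result of Conca, Trung and Valla for the second. The cancellation of a pole, with the resulting integrality of $\alpha$ and $\beta$, also appears there. For commutative rings already known to be Koszul, the criterion $hT_M=H_M$ is [AIS1, 3.1].

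Thus we claim no novelty for either inequality by itself. The simplification lies in combining them as in 3.1, which requires neither a grading nor the Yoneda algebra.

**1.4. Two further applications.** An ideal $U$ with $U^2=0$ and $J^2\subseteq JU$ is called a *left Conca ideal*. The next result is [RZ2, Theorem 4], which extends [AIS1, 3.2].

**Theorem 3.** *If $U$ is a left Conca ideal, then every module annihilated by $U$ is Koszul.*

**Theorem 4.** *We always have $\gamma_A\ge|\alpha|$. That is, $\gamma_A\ge\frac12(e+\sqrt{e^2-4a}\,)$ if $a\le\frac14e^2$, and $\gamma_A\ge\sqrt a$ if $a>\frac14e^2$.*

The first case is [RZ2, Theorem 7]. The second is suggested without proof in [RZ2, 1.6]. For graded commutative rings, Kimura [K, section 4] bounds the growth from below by means of zeros of the Hilbert series, and our proof also evaluates at such a zero.

**1.5. Outline of the paper.** The two inequalities are proved in section 2, and Theorems 1 and 2 in section 3. These two sections use no result of the papers cited. Sections 4 and 5 contain the proofs of Theorems 3 and 4 and are not needed for the main result.

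## 2. Two inequalities.

**2.1. Poincaré series.** Inequalities between power series are meant coefficientwise. We have $T_M=t(M)+xT_{\Omega M}$, and the radius of convergence of $T_M$ is $1/\gamma(M)$. For an exact sequence $0\to M'\to M\to M''\to0$, the horseshoe lemma gives
$$T_M\le T_{M'}+T_{M''}.$$

**2.2. One syzygy.** Let $J^2N=0$, and let $P=A^{t(N)}\to N$ be a projective cover. Then
$$J\Omega N\subseteq J^2P\subseteq\Omega N\subseteq JP.$$
In particular, $J^2\Omega N=0$, and the cover restricts to an exact sequence
$$0\to\Omega N\to JP\to JN\to0.\tag{1}$$
Put $w(N)=|J^2P/J\Omega N|$. Since $|J^2P|=a\,t(N)$ and $|JP|=(e+a)\,t(N)$, counting lengths gives
$$|J\Omega N|=a\,t(N)-w(N),\qquad t(\Omega N)=e\,t(N)-|JN|+w(N).\tag{2}$$

Also, *$S^{w(N)}$ is a direct summand of $\Omega N$.* Indeed, let $C\simeq S^{w(N)}$ be a complement of $J\Omega N$ in the semisimple module $J^2P$. Then $C$ embeds into the semisimple module $\Omega N/J\Omega N$. A retraction of this embedding yields a retraction $\Omega N\to C$.

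**2.3. Lemma.** *Let $J^2M=0$ and put $D_M=hT_M-H_M$. Then $D_M\ge0$, and the following conditions are equivalent.*

(i) *$M$ is Koszul.*

(ii) *$w(\Omega^nM)=0$ for all $n\ge0$.*

(iii) *$D_M=0$.*

Proof. Write $M_n=\Omega^nM$, $t_n=t(M_n)$ and $w_n=w(M_n)$. By (2),
$$t_1-et_0=-|JM|+w_0,\qquad t_{n+1}-et_n+at_{n-1}=w_n+w_{n-1}\quad(n\ge1).$$
This says that
$$D_M=x(1+x)\sum_{n\ge0}w_nx^n.\tag{3}$$
Hence $D_M\ge0$, and (ii) is equivalent to (iii).

The complex $\epsilon_0$ is always exact. For $n\ge0$, identify $P_{n+1}/JP_{n+1}$ with $M_{n+1}/JM_{n+1}$. Since $J^3=0$ and $J^2M=0$, the complex $\epsilon_{n+1}$ reduces to
$$0\to M_{n+1}/JM_{n+1}\to JP_n/J^2P_n\to X_n\to0,$$
where $X_0=JM$ and $X_n=J^2P_{n-1}$ for $n\ge1$. The left-hand map has kernel $J^2P_n/JM_{n+1}$, which has length $w_n$. So (i) implies (ii).

Conversely, (ii) gives $JM_{n+1}=J^2P_n$ and $X_n=JM_n$ for all $n\ge0$. Then $\epsilon_{n+1}$ is the sequence (1) for $N=M_n$, with $J^2P_n$ factored out of its first two terms. It is therefore exact. $\square$

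**2.4. Lemma.** *If $J^2M=0$, then $H_MT_S\le T_M$.*

Proof. Let $\mathbf{dim}\,M=(p,q)$. Since $J=\Omega S$, the sequence (1) reads
$$0\to\Omega M\to(\Omega S)^p\to S^q\to0.$$
Thus $pT_{\Omega S}\le T_{\Omega M}+qT_S$. Multiplying by $x$ and adding $p$, we get $pT_S\le T_M+qxT_S$. $\square$

## 3. Koszul modules and their $\Omega$-growth.

**3.1. Proof of Theorem 1.** By 2.3, we have $H_M=hT_M$. Since $H_S=1$, we also have $hT_S=1+D_S$. Now 2.4 gives
$$T_M\ \ge\ H_MT_S\ =\ T_M\cdot hT_S\ =\ T_M+T_MD_S.$$
Both $T_M$ and $D_S$ have non-negative coefficients, and $T_M\ne0$. Hence $D_S=0$, so $A$ is left Koszul by 2.3.

With $\mathbf{dim}\,M=(p,q)$, we now know that
$$T_S=\frac1{(1-\alpha x)(1-\beta x)},\qquad T_M=\frac{p-qx}{(1-\alpha x)(1-\beta x)}.$$
Suppose that $a>\frac14e^2$. Then $\alpha$ is not real and $\beta=\overline\alpha$, so for $n\ge1$
$$t_{n-1}(S)=\frac{\alpha^n-\beta^n}{\alpha-\beta}=\frac{\operatorname{Im}\alpha^n}{\operatorname{Im}\alpha}.$$
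This is negative for some $n$, since the powers of a non-real number meet both sides of the real axis. This contradiction shows that $a\le\frac14e^2$, and hence $0\le\beta\le\alpha$.

The radius of convergence of a rational function at $0$ is the least absolute value of a pole. Thus $\gamma_A=\alpha$. Likewise $\gamma(M)=\alpha$, unless the factor $1-\alpha x$ cancels in $T_M$. In that case
$$q=\alpha p,\qquad t_n(M)=p\beta^n,\qquad\gamma(M)=\beta.\tag{4}$$
If (4) holds and $M$ is not projective, then $p\beta=t_1(M)>0$. So $\beta>0$ and $a=\alpha\beta>0$. $\square$

**3.2. Proof of Theorem 2.** If $w(\Omega^nM)>0$ for some $n$, then $S$ is a direct summand of $\Omega^{n+1}M$ by 2.2. This gives $T_M\ge x^{n+1}T_S$ and therefore $\gamma(M)\ge\gamma_A$, contrary to the assumption. So $M$ is Koszul by 2.3.

By 3.1, we have $\gamma_A=\alpha$, and (4) holds. The number $\alpha=q/p$ is a rational root of the monic integer polynomial $y^2-ey+a$, so it is an integer. Then $\gamma(M)=\beta=e-\alpha$ is an integer as well. The three equations of the theorem follow from $\alpha+\beta=e$ and $\alpha\beta=a$.

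Since $w(\Omega^nM)=0$, formulas (2) and (4) give
$$|J\Omega^nM|=e\,t_n(M)-t_{n+1}(M)=\alpha\,t_n(M).$$
Thus $\mathbf{dim}\,\Omega^nM=p\beta^n(1,\alpha)$ for all $n\ge0$. Finally, if $M$ is not projective, then $0<\beta<\alpha$. Together with $\alpha+\beta=e$, this gives $0<\beta<\frac12e<\alpha<e$. $\square$

## 4. Left Conca ideals.

**4.1. Proof of Theorem 3.** Since $U$ is nilpotent, we have $J^2=JU\subseteq U\subseteq J$. So every module $N$ with $UN=0$ satisfies $J^2N=0$, and we may define
$$E_N=D_N/h=T_N-H_N/h.$$
Let $P=A^p$ be the projective cover of $N$. Then $UP\subseteq\Omega N$, so
$$J^2P=JUP\subseteq J\Omega N\subseteq J^2P.$$
Thus $w(N)=0$, and (3) gives $D_N=xD_{\Omega N}$.

Moreover, $UP\simeq U^p$ has the same radical as $\Omega N$. Hence there is an exact sequence $0\to U^p\to\Omega N\to S^m\to0$ for some $m$, and $H_{\Omega N}=pH_U+mH_S$. By 2.1,
$$E_N=xE_{\Omega N}\le x\,(pE_U+mE_S).$$
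The modules $U$ and $S$ are themselves annihilated by $U$. Induction on the degree, for all such $N$ at once, therefore shows that $E_N\le0$.

If $D_N$ were non-zero, its lowest non-zero coefficient would be positive by 2.3. Since $h(0)=1$, this would also be a coefficient of $E_N$, which is impossible. So $D_N=0$, and $N$ is Koszul. $\square$

## 5. A lower bound for $\gamma_A$.

**5.1. Splitting off simple summands.** Using 2.2, choose modules $N_0=S,\ N_1,\ N_2,\dots$ such that
$$\Omega N_n\simeq N_{n+1}\oplus S^{v_n},\qquad\text{where } v_n=w(N_n).$$
Put $u_n=t(N_n)$, $L=\sum u_nx^n$ and $V=\sum v_nx^n$.

**Lemma.** *We have $hL=1+x^2V$ and $T_S=L+xVT_S$.*

Proof. By (2), $u_{n+1}=eu_n-|JN_n|$ and $|JN_{n+1}|=au_n-v_n$. Hence $u_0=1$, $u_1=e$ and
$$u_{n+2}-eu_{n+1}+au_n=v_n,$$
which is the first identity. The second follows by iterating $T_{N_n}=u_n+xT_{N_{n+1}}+v_nxT_S$. $\square$

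**Remark.** Eliminating $V$ gives $x/T_S=(1+x)/L-h$. This is a module-theoretic version of a formula of Löfwall [Lö].

**5.2. Proof of Theorem 4.** We may assume that $e\ge1$. Then $|\alpha|\ge1$, since $\alpha=e$ if $a=0$, and $|\alpha|\ge\sqrt a$ in general. Put $z=1/\alpha$ and $r=|z|\le1$, so that $h(z)=0$.

Suppose that $\gamma_A<|\alpha|$. Then $T_S$ converges at $r$. All series in the identity $T_S=L+xVT_S$ have non-negative coefficients, so $L$ and $V$ converge at $r$ as well. Since $L(r)\ge1$, the same identity gives $rV(r)<1$. Now evaluate $hL=1+x^2V$ at $z$. We obtain
$$1=|z^2V(z)|\le r^2V(r)<r\le1,$$
a contradiction. $\square$
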